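# RANDOM POLYNOMIALS OVER A LOCAL FIELD WITH ALL FACTORS OF BOUNDED DEGREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-archimedean local field of any characteristic, with ring of integers $\mathfrak o$ and residue field of order $q$, and fix $n\ge1$. Call a polynomial *$n$-smooth* if its irreducible factors over $F$ have degree at most $n$. We prove that a random monic polynomial of degree $N$ over $\mathfrak o$ is $n$-smooth with probability $q^{-N^2/(2Q)+O(N)}N^{-\kappa N/2}$, where $Q=\sum_{d\le n}(q^d-1)$ and $\kappa$ is an explicit rational function of $q$. A typical $n$-smooth polynomial has almost all its factors of degree greater than $n/2$, in proportions that we compute. The same results hold for the characteristic polynomial of a random matrix. We also obtain a lower bound for the height of algebraic numbers with bounded local degrees.

**Contents**

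1. Introduction
2. Three invariants (reminders)
3. Descent near an irreducible polynomial
4. The equilibrium measure
5. Results on polynomials
6. Results on matrices and on heights

## 1. Introduction

**1.1.** — One of the first questions to ask about a random integer or polynomial is how often all its prime factors are small. Over a local field, the answer is governed by the repulsion between roots. Roots of small degree have little room, and the probability of fitting $N$ of them decays exponentially in $N^2$. Over $\mathbb R$, for instance, a Gaussian matrix of size $N$ has only real eigenvalues with probability $2^{-N(N-1)/4}$ [Ed]. A non-archimedean field has extensions of every degree, so there is one such question for each bound on the degrees. As far as we know, only the bound $1$ has been treated. This article treats all of them.

**1.2.** — Let $F$ be a non-archimedean local field, $\mathfrak o$ its ring of integers, $\mathfrak p$ the maximal ideal, and $q=|\mathfrak o/\mathfrak p|$. We identify the monic polynomials of degree $k$ over $\mathfrak o$ with $\mathfrak o^k$, and write $dg$ for the Haar probability measure on this set. A *prime polynomial* is a monic irreducible element of $\mathfrak o[X]$.

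Fix $n\ge1$. Let $S_k$ be the set of prime polynomials of degree $k$, and put $S=S_1\sqcup\dots\sqcup S_n$. A monic polynomial over $\mathfrak o$ is *$n$-smooth* if it is a product of elements of $S$. We write $\rho_N$ for the measure of the set of $n$-smooth polynomials of degree $N$.

**1.3.** — There is a variant for matrices. We write $\rho_N^{\rm mat}$ for the probability that a Haar random element of $M(N,\mathfrak o)$ has an $n$-smooth characteristic polynomial, that is, that all its eigenvalues have degree at most $n$ over $F$.

**1.4.** — Suppose in this paragraph that $n=1$. Buhler, Goldstein, Moews and Rosenberg [BGMR] found a recursion for $\rho_N$ and deduced that
$$\log_q\rho_N=-\frac{N^2}{2(q-1)}-\frac12N\log_qN+O(N).$$
Shen and Van Peski [SVP] determined the joint law of the eigenvalues of a random matrix over $\mathbb Z_p$, and derived the asymptotics of $\rho_N^{\rm mat}$ from those of $\rho_N$. The exact distribution of the number of roots in $\mathbb Q_p$ is given in [BCFG].

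Roots of higher degree have been studied through their expected numbers and correlations. Caruso [C] showed that a random $p$-adic polynomial of large degree has on average about $n$ roots of degree at most $n$, and Shen [Sh] studied the corresponding question for matrices. These results do not reach the event that all the roots have bounded degree.

**1.5.** — Suppose now that $n\ge2$. Three things change.

- The roots no longer range over one field. The number of fields involved depends on $F$ and not only on $q$. It is infinite when $0<\operatorname{char}F\le n$.
- For $n=1$, translation invariance shows that the roots spread out according to Haar measure. For $n\ge2$, no such symmetry identifies their distribution.
- The number of factors is no longer determined by $N$, and it affects the term of order $N\log N$.

Already for $n=q=2$, one has to deal with seven quadratic extensions if $F=\mathbb Q_2$, and with infinitely many if $F=\mathbb F_2((t))$.

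**1.6.** — We now state the results, for arbitrary $n$ and $F$. Put
$$Q=\sum_{d=1}^n(q^d-1).$$
In 4.3 we define numbers $\mu_1,\dots,\mu_n\ge0$ of sum $1$, with $\mu_k>0$ if and only if $k>n/2$. They are rational functions of $q$, given by the recursion of 4.5. Put $\kappa=\sum_k\mu_k/k$. Implied constants depend only on $q$ and $n$, and $N\ge 2$. We prove:

(1) *one has* $\displaystyle\log_q\rho_N=-\frac{N^2}{2Q}-\frac\kappa2\,N\log_qN+O(N)$;

(2) *there is $\eta>0$ such that, with probability at least $1-q^{-N}$, a random polynomial of degree $N$ conditioned to be $n$-smooth has $\mu_kN/k+O(N^{1-\eta})$ prime factors of degree $k$, for every $k\le n$;*

(3) *assertions (1) and (2) also hold for the characteristic polynomial of a random element of $M(N,\mathfrak o)$.*

For $n=1$ we have $\kappa=1$, and for $n=2$ we have $\kappa=1/2$. Both examples of 1.5 therefore give $\rho_N=2^{-N^2/8+O(N)}N^{-N/4}$. For $n=3$,
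$$\mu_2=\frac{q(q-1)(q^4+q^3+2q^2+2)}{(q^5-1)(q^2+2q+3)},\qquad \mu_3=1-\mu_2 .$$
We do not determine the term $O(N)$ in (1).

**1.7.** — The factors of a smooth polynomial behave as a gas of particles in $S$, whose charges are their degrees and whose interaction is the valuation of the resultant. The main task is to find the equilibrium measure of this gas.

Near a prime polynomial $\phi$ of degree $k$, the set $S$ branches in the same way as the set of prime polynomials of degree at most $n/k$ over $F[X]/(\phi)$ does near $X$. This remains true when $\phi$ is wildly ramified or inseparable. In Section 3 we use this descent to describe $S$ by a tree that depends only on $q$ and $n$. In Section 4 we construct a harmonic function on the tree from the integrals
$$\int_0^1r^{-\lfloor s+t\rfloor-\lfloor 2s+t\rfloor-\dots-\lfloor ms+t\rfloor}\,dt .$$
This gives the equilibrium measure in closed form, and with it the constant $Q$.

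**1.8.** — The second term of (1) comes from the self-energy of the particles, which is not uniformly controlled on $S$. We bound its excess by the index of $\mathfrak o[x]$ in the maximal order of $F(x)$ (4.4), and Serre's mass formula shows that this index is integrable (2.2). Assertions (1) and (2) of 1.6 are proved in Section 5, and assertion (3) in 6.1.

**1.9.** — The equilibrium measure also has a global application, proved in 6.2. Let $\Sigma$ be a finite set of primes, and choose $n_p\ge1$ for each $p\in\Sigma$. Write $\mathrm h$ for the absolute logarithmic Weil height.

(1) *If $\alpha$ is an algebraic number of degree $N\ge2$, and the local degrees of $\mathbb Q(\alpha)$ above each $p\in\Sigma$ are at most $n_p$, then*
$$\mathrm h(\alpha)\ge\frac12\sum_{p\in\Sigma}\frac{\log p}{\sum_{d=1}^{n_p}(p^d-p^{-d})}-O\Big(\frac{\log N}N\Big),$$
*where the constant depends on $\Sigma$ and the $n_p$. If $\alpha$ is an algebraic integer, $p^d-p^{-d}$ may be replaced by $p^d-1$.*

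For $n_p=1$, these are the constants of Fili and Petsche [FP] and of Fili [F], which improve that of Bombieri and Zannier [BZ]. For larger $n_p$, one applies [FP] to the compositum of all extensions of $\mathbb Q_p$ of degree at most $n_p$. Its residue degree is at least $\operatorname{lcm}(1,\dots,n_p)$, so the resulting coefficient of $\log p$ is at most $p^{-\operatorname{lcm}(1,\dots,n_p)}$. Ours is of order $p^{-n_p}$. For $p=n_p=2$ the two coefficients are $1/30$ and $2/21$. Conjugates spread over several local fields are also considered by Dixit and Kala [DK]; our contribution here is the exact local energy.

**1.10.** — Several of the tools are due to others. The descent of Section 3 is a form of MacLane's theory of key polynomials [M] (see [GN] for the associated tree), and the polynomials used in 4.4 are Okutsu's [O]. We prove what we need, in a form that covers inseparable polynomials. For $n=2$, Evrard and Johnson [EJ] used a related subdivision to study integer-valued polynomials on matrices.

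Weighting by the conductor of $\mathfrak o[x]$, so that a sum over infinitely many extensions reduces to Serre's formula, is a device used by Lemaire for orbital integrals [L, §§2.4, 5.3]. The splitting of the energy in 5.2 is standard for Coulomb gases (see [SS]). The passage from local energies to heights is that of [BZ] and [FP].

## 2. Three invariants (reminders)

### 2.1. The invariant $w(g,h)$

Let $v$ be the valuation of an algebraic closure $\overline F$ with $v(F^\times)=\mathbb Z$, and put $|x|=q^{-v(x)}$. Roots are counted with multiplicity. For prime polynomials $g,h$ and a root $x$ of $g$, put
$$w(g,h)=\frac{v(\operatorname{Res}(g,h))}{\deg g\,\deg h}=\frac{v(h(x))}{\deg h}\in[0,\infty].$$
The following inequality goes back to Krasner.

**Lemma.** *For prime polynomials $g,h,\phi$, one has $w(g,h)\ge\min(w(g,\phi),w(\phi,h))$. Equality holds if the two terms on the right differ.*

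*Proof.* Let $t(g,h)$ be the maximum of $v(x-y)$ over the roots $x$ of $g$ and $y$ of $h$. The group $\operatorname{Aut}(\overline F/F)$ acts by isometries, and transitively on the roots of each prime polynomial. Hence $t$ satisfies the ultrametric inequality.

Fix a root $x$ of $g$. Let $W_g(t)$ be the average of $\min(v(x-x'),t)$ over the roots $x'$ of $g$. This is an increasing function of $t$, and $w(g,h)=W_g(t(g,h))$. The roots of $g$ are evenly distributed among the conjugates of the disc $\{z:v(z-x)\ge t\}$, so $W_g(t)$ depends only on this set of discs.

For $t=\min(t(g,\phi),t(\phi,h))$, the polynomials $g$ and $\phi$ give the same discs. Therefore
$$w(g,h)\ge W_g(t)=W_\phi(t)=\min(w(g,\phi),w(\phi,h)).$$
The last assertion follows formally. ∎

### 2.2. The invariant $\delta(g)$ and the mass formula

For a prime polynomial $g$ with root $x$, define $\delta(g)$ by $[\mathfrak o_{F(x)}:\mathfrak o[x]]=q^{\delta(g)}$.

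Write $d(E/F)$ for the valuation of the discriminant of a separable extension. Serre's mass formula [Ser] states that $\sum_Eq^{-(d(E/F)-e+1)}=e$, where $E$ runs over the totally ramified extensions of degree $e$ inside a separable closure $F^{\rm sep}$.

**Proposition.** *One has $\displaystyle\int_{S_k}q^{\delta(g)}\,dg=\sum_{f\mid k}\frac{q^{f-k}}f$.*

*Proof.* The inseparable polynomials form a null set. Let $E/F$ be separable of degree $k$, and give $\mathfrak o_E$ volume $1$. Consider the map sending a generator $x\in\mathfrak o_E$ of $E$ to its minimal polynomial $g$. It is $|\operatorname{Aut}(E/F)|$-to-one. Using the conjugates of $x$ as intermediate coordinates, one finds that its Jacobian has absolute value
$$q^{-d(E/F)/2}\,|\operatorname{disc}g|^{1/2}=q^{-d(E/F)-\delta(g)}.$$
The integral therefore equals $\frac1k\sum_Eq^{-d(E/F)}$, summed over the subfields $E\subset F^{\rm sep}$ of degree $k$. Serre's formula over the unramified extension of degree $f$ shows that the fields of residue degree $f$ contribute $(k/f)q^{f-k}$ to the sum. ∎

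### 2.3. The invariant $\zeta(g)$

For an ideal $I$ of finite index in $\mathfrak o[X]$, let $\mathrm N I$ be that index. Segal's formula [Seg], applied to the Dedekind ring $\mathfrak o$, reads
$$\sum_I(\mathrm NI)^{-s}=\prod_{j\ge1}\big(1-q^{j(1-s)}\big)^{-1}. \tag{1}$$
In particular the series converges for $s>1$. For monic $g\in\mathfrak o[X]$, put
$$\zeta(g)=\sum_{I\ni g}(\mathrm NI)^{-1}\in[1,\infty].$$
Put also $c_k=\prod_{i=1}^k(1-q^{-i})$. Part (i) below is essentially known (compare [Y] and [SVP]).

**Proposition.** (i) *The characteristic polynomial of a random element of $M(k,\mathfrak o)$ has law $c_k\zeta(g)\,dg$.*

(ii) *The function $\zeta$ is square integrable on the monic polynomials of degree $k$.*

*Proof.* (i) Identify $F[X]/(g)$ with $F^k$ by the basis $1,X,\dots,X^{k-1}$. Let $C_g$ be multiplication by $X$, and let $\mathbf 1$ be the first basis vector. The map
$$(P,g)\mapsto(A,u)=(PC_gP^{-1},P\mathbf 1)$$
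is an isomorphism over $\mathbb Z$ from $GL(k)\times\mathbb A^k$ onto the dense open set of pairs in which $u$ is cyclic for $A$. Let $d^\times P$ be the standard invariant form. The pull-back of $dA\wedge du$ is $d^\times P\wedge dg$ times an invertible function, which must be $\pm\det(P)^a$. Left translation shows that $a=1$.

The pair $(A,u)$ is integral exactly when the lattice $\Lambda=P^{-1}\mathfrak o^k$ is stable under $X$ and contains $1$. In that case $g$ is integral, $\Lambda$ contains $R=\mathfrak o[X]/(g)$, and $|\det P|=[\Lambda:R]^{-1}$. Each $\Lambda$ corresponds to a coset $GL(k,\mathfrak o)P$, of volume $c_k$. The density is thus $c_k\sum_\Lambda[\Lambda:R]^{-1}$.

The coefficient of $X^{k-1}$ in a product is a perfect pairing on $R$, for which $X$ is self-adjoint. Duality exchanges the lattices $\Lambda$ with the ideals of finite index in $R$, and preserves indices.

(ii) If $I$ contains a monic polynomial of degree $k$, the polynomials of degree $<k$ map onto $\mathfrak o[X]/I$. So the event $g\in I$ has probability $0$ or $(\mathrm NI)^{-1}$. Since $\mathrm N(I\cap I')\ge(\mathrm NI\,\mathrm NI')^{1/2}$, formula (1) gives
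$$\int\zeta(g)^2dg\le\Big(\sum_I(\mathrm NI)^{-3/2}\Big)^2<\infty .\qquad∎$$

Together with 2.2 and the Cauchy–Schwarz inequality, this yields
$$\int_Sq^{\delta(g)/2}\,\zeta(g)\,dg=O(1). \tag{2}$$

## 3. Descent near an irreducible polynomial

### 3.1. Cells

Let $\phi$ be a prime polynomial of degree $k$, and let $E=F[X]/(\phi)$. Write $e$ for the ramification index and $f$ for the residue degree of $E$, so that $k=ef$. For $A\in F[X]$ of degree $<k$, let $v_\phi(A)$ be the value of $v$ on the class of $A$ in $E$.

**Definition.** A *cell* is a pair $D=(\phi,\lambda)$, with $\lambda\ge0$ in $\frac1e\mathbb Z$, such that the set
$$\{x\in\overline F:\ v(\phi(x))>\lambda\}$$
contains no element of degree $<k$. We also write $D$ for this set. The *slope* of $x\in D$ is $e\,(v(\phi(x))-\lambda)\in\mathbb Q_{>0}\cup\{\infty\}$.

The elements of $D$ are integral. Membership and slope are invariant under conjugation, so we also use these terms for prime polynomials.

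Choose a monic lift $\phi$ of each monic irreducible polynomial over $\mathfrak o/\mathfrak p$. The pairs $(\phi,0)$ are cells, with $e=1$. We call them *initial*. Every prime polynomial lies in exactly one initial cell.

**Lemma 1.** *Let $x\in D$, and let $\beta$ be a root of $\phi$ nearest to $x$. For nonzero $A\in F[X]$ of degree $<k$, one has $|A(x)/A(\beta)-1|<1$.*

*Proof.* Suppose $|y-\beta|\le|x-\beta|$. Then $|y-\beta'|\le|x-\beta'|$ for every root $\beta'$ of $\phi$, so $y\in D$. The roots $y$ of $A$ have degree $<k$, and hence satisfy $|y-\beta|>|x-\beta|$. Now factor $A$ over $\overline F$. ∎

**Lemma 2.** *Let $h=\phi^d+\sum_{j<d}A_j\phi^j$, with $\deg A_j<k$ and $v_\phi(A_j)>(d-j)\lambda$. Then $|h(x)|=|\phi(x)|^d$ for $x\notin D$. In particular, all roots of $h$ lie in $D$.*

*Proof.* Choose a rational $t>\lambda$ with $v_\phi(A_j)>(d-j)t$ for all $j$. The set $\{v(\phi)\ge t\}$ is a finite disjoint union of closed discs, and $\phi$ has supremum norm $q^{-t}$ on each. By Lemma 1, $h-\phi^d$ has norm $<q^{-dt}$ on each. Hence $h$ and $\phi^d$ have the same number of roots in each disc. As they are monic of the same degree, this accounts for all roots of $h$, and $|h|=|\phi|^d$ outside the discs. ∎

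### 3.2. Refinement

Let $D=(\phi,\lambda)$ be a cell, and let $s=a/b>0$ be a fraction in lowest terms. Put $\lambda_s=\lambda+s/e$, and fix $\theta\in E$ of valuation $b\lambda_s$.

Let $\psi\ne Y$ be a monic irreducible polynomial of degree $c$ over the residue field of $E$. Fix a monic lift $\sum_{j\le c}\psi_jY^j$ over $\mathfrak o_E$. Let $A_j\in F[X]$ be the polynomial of degree $<k$ representing $\psi_j\theta^{c-j}$, and put
$$\phi'=\sum_{j=0}^cA_j\phi^{bj},\qquad D(s,\psi)=(\phi',\,bc\lambda_s).$$

**Proposition.** *The pair $D(s,\psi)$ is a cell, with invariants $e'=eb$, $f'=fc$ and $k'=kbc$. As $\psi$ varies, these cells partition the set of elements of $D$ of slope $s$.*

*Proof.* We determine the $x$ for which $v(\phi'(x))>bc\lambda_s$. By Lemma 2 they lie in $D$. For $x\in D$, identify $E$ with $F(\beta)$, where $\beta$ is a root of $\phi$ nearest to $x$, and apply Lemma 1.

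- If $x$ has slope $<s$, the term $\phi^{bc}$ dominates, and $v(\phi'(x))<bc\lambda_s$.
- If $x$ has slope $>s$, the term $A_0$ dominates, and $v(\phi'(x))=bc\lambda_s$.
- If $x$ has slope $s$, let $z\ne0$ be the residue of $\phi(x)^b/\theta$. Then $\phi'(x)/\theta^c$ has residue $\psi(z)$.

So the inequality holds exactly when $x$ has slope $s$ and $\psi$ is the minimal polynomial of $z$. This gives the partition.

Take such an $x$. By Lemma 1, the value group of $F(x)$ contains $\frac1e\mathbb Z$ and $\lambda_s$, and its residue field contains that of $E$ and $z$. Thus $eb$ divides the ramification index of $F(x)$, and $fc$ divides its residue degree. Applied to a root of $\phi'$, this shows that $\phi'$ is prime with the stated invariants. Applied to all such $x$, it shows that $D(s,\psi)$ is a cell. ∎

In particular, every prime polynomial in $D$ has degree divisible by $k$.

### 3.3. The tree

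From now on we consider only the cells of degree $k\le n$ obtained from the initial cells by repeated refinement. For such a cell $D$, put
$$m=\lfloor n/k\rfloor,\qquad r=q^f .$$
For $D(s,\psi)$, these become $\lfloor m/(bc)\rfloor$ and $r^c$.

Let $0=s_0<s_1<s_2<\cdots$ be the non-negative rationals with denominator at most $m$. By 3.2, the slope of an element of $S\cap D$ is one of the $s_i$ or is infinite. For $i\ge0$, define the *node* $C(D,i)$ and its *length* by
$$C(D,i)=\{g\in S\cap D:\ g\text{ has slope}\ge s_{i+1}\},\qquad \ell(C(D,i))=\frac{s_{i+1}-s_i}{ek}.$$
One has $n^{-2}\le\ell\le1$.

Write $s_{i+1}=a/b$. The node $C(D,i)$ is the disjoint union of its *children*. These are $C(D,i+1)$ and the nodes $C(D(s_{i+1},\psi),0)$ with $b\deg\psi\le m$. There are finitely many children, and at least two.

The nodes $C(D,0)$ with $D$ initial form generation $1$, their children form generation $2$, and so on. Each generation is a partition of $S$.

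**Proposition.** *For $g,h\in S$, one has $w(g,h)=\sum_{C\ni g,h}\ell(C)$.*

*Proof.* If $g$ and $h$ lie in different initial cells, both sides vanish. For $C=C(D,i)$, put
$$w(C)=\frac\lambda k+\frac{s_{i+1}}{ek}.$$
By induction, $w(C)$ is the sum of the lengths of $C$ and its ancestors. If $g,h\in C$, then $w(g,\phi)$ and $w(h,\phi)$ are at least $w(C)$. So $w(g,h)\ge w(C)$ by 2.1.

Suppose that $g$ and $h$ lie in different children of $C$. One of them, say $g$, lies in a cell $D(s_{i+1},\psi)$ that does not contain the other. For the corresponding polynomial $\phi'$, this means $w(g,\phi')>w(C)\ge w(h,\phi')$. By 2.1, $w(g,h)=w(h,\phi')\le w(C)$. ∎

### 3.4. Terminal nodes

Call $C(D,i)$ *terminal* if $m=1$, that is, if $k>n/2$. Its descendants are then terminal, and all its elements have degree $k$. Lemma 1 of 3.1, and Lemma 2 with $d=1$, give
$$C(D,i)=\{\phi+A:\ \deg A<k,\ v_\phi(A)>\lambda+i/e\}. \tag{1}$$
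So a terminal node is a coset of a lattice. For a refinement $\phi'$ of the same degree, $v_{\phi'}=v_\phi$ by Lemma 1. Hence the $r$ children of a terminal node are translates of one another. Finally, a terminal node satisfies
$$k^2\ell(C)=f=\log_qr. \tag{2}$$

## 4. The equilibrium measure

### 4.1. The function $V_m$

For an integer $m\ge1$ and real numbers $r>1$ and $s\ge0$, put
$$V_m(s)=V_m(s;r)=\int_0^1r^{-\sum_{j=1}^m\lfloor js+t\rfloor}\,dt .$$
This is a continuous positive function of $s$, and
$$V_m(0)=1,\qquad V_m(s+1)=r^{-m(m+1)/2}V_m(s). \tag{1}$$
Put also
$$J_m(r)=\sum_{d=1}^m(1-r^{-d}),\qquad Z_m(r)=\sum_{d=1}^m(r^d-1)(1-r^{-d}).$$

**Proposition.** *The function $V_m$ is affine between consecutive fractions of denominator at most $m$, and $V_m'(0^+)=-J_m(r)$. If $s=a/b>0$ is in lowest terms and $b\le m$, then*
$$V_m'(s^+)-V_m'(s^-)=b^2\,Z_{\lfloor m/b\rfloor}(r)\,V_m(s). \tag{2}$$

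*Proof.* Put $x=1/r$ and $G_s(t)=x^{\sum_{j=0}^m\lfloor js+t\rfloor}$. Then $G_s(t+1)=x^{m+1}G_s(t)$, so
$$W(s):=\int_0^\infty G_s(t)\,dt=\frac{V_m(s)}{1-x^{m+1}}.$$
Each index $j$ makes $G_s$ jump at the points of $\mathbb Z-js$. While $s$ avoids the fractions of denominator at most $m$, these points move linearly and do not collide. So $V_m$ is affine there.

For small $s>0$, the exponent takes each value $1,\dots,m$ on a subinterval of $[0,1)$ of length $s$, and vanishes elsewhere. This gives $V_m'(0^+)$.

Let now $s=a/b$, and put $m'=\lfloor m/b\rfloor$. The jumps of $G_s$ occur at the points $i/b$. The indices $j\in[0,m]$ that jump at $i/b$ form a progression of difference $b$, with $l_i\in\{m',m'+1\}$ terms. For $i=0$ they are $0,b,\dots,m'b$. Let $B_i$ be the value of $G_s$ just to the left of $i/b$. Then
$$B_{i+1}=x^{l_i}B_i,\qquad W(s)=\frac1b\sum_{i\ge1}B_i .$$

Replace $s$ by $s+\varepsilon$. The jump of index $j$ moves by $-j\varepsilon$. The jump at $i/b$ thus splits into $l_i$ jumps, whose heights from left to right are $B_i(1-x)x^u$ for $0\le u<l_i$. Their indices decrease from left to right if $\varepsilon>0$, and increase if $\varepsilon<0$. So for $i\ge1$, the contribution to $W'(s^+)-W'(s^-)$ is $-bB_i\,y_{l_i}$, where
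$$y_l=(1-x)\sum_{u=0}^{l-1}(l-1-2u)x^u=(l-1)(1+x^l)-2\sum_{u=1}^{l-1}x^u .$$
For $i=0$, the jumps enter $(0,\infty)$ only when $\varepsilon<0$. Their contribution is $bB_0(1-x)\sum_{u\le m'}ux^u$.

Put $Q'=\sum_{d=1}^{m'}(r^d-1)$, $\sigma=x+\dots+x^{m'}$ and $Z=Z_{m'}(r)$. Expanding the sums gives
$$Z=Q'-m'+\sigma,\qquad x^{m'+1}Q'=\sigma-m'x^{m'+1}=(1-x)\sum_{u\le m'}ux^u .$$
So the contribution of $i=0$ is $bB_1Q'$. The same identities show that $Q'(1-x^l)-Z$ equals
$$m'-2\sigma+m'x^{m'+1}\quad\text{for }l=m'+1,\qquad m'-1-2\sigma+(m'+1)x^{m'}\quad\text{for }l=m'.$$
In both cases this is $y_l$. The sum of the contributions therefore telescopes:
$$W'(s^+)-W'(s^-)=bB_1Q'-bQ'\sum_{i\ge1}(B_i-B_{i+1})+bZ\sum_{i\ge1}B_i=b^2Z\,W(s).\qquad∎$$

By (2), $V_m$ is convex. It is positive and tends to $0$, so its slopes are strictly negative.

### 4.2. A flow on the tree

Attach a number $V(D)$ to each cell, by setting $V(D)=1$ for initial $D$ and
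$$V(D(s,\psi))=V(D)\,V_m(s;r).$$
For $C=C(D,i)$, put $V(C)=V(D)V_m(s_i;r)$. All children $C'$ of $C$ have the same value $V(C')=V(D)V_m(s_{i+1};r)$. Define
$$I(C)=\frac{V(C)-V(C')}{\ell(C)}=-ek\,V(D)\,V_m'(s_i^+)>0 .$$
In particular, $I(C(D,0))=ek\,V(D)J_m(r)$.

**Proposition.** *For every node $C$, the number $I(C)$ is the sum of the $I(C')$ over its children. The sum of $I(C)$ over generation $1$ is $Q$.*

*Proof.* Let $C=C(D,i)$, $s=s_{i+1}=a/b$ and $m'=\lfloor m/b\rfloor$. The children other than $C(D,i+1)$ contribute
$$ek\,V(D)V_m(s)\,b^2\sum_{\psi\ne Y}c\,J_{\lfloor m'/c\rfloor}(r^c),\qquad c=\deg\psi\le m'.$$
The degrees of the $\psi\ne Y$ with $c\mid d$ add up to $r^d-1$. So the last sum is
$$\sum_{d\le m'}(r^d-1)(1-r^{-d})=Z_{m'}(r).$$
By 4.1.(2), the contribution equals $I(C)-I(C(D,i+1))$.

For generation $1$, the same count, now including $Y$, gives $\sum_{d\le n}q^d(1-q^{-d})=Q$. ∎

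By 4.1.(1), the ratios $I(C')/I(C)$, $V(C)/I(C)$ and $V(C')/I(C)$ take only finitely many values. Every node has at least two children, and generation $1$ has at least two nodes. So there is $\epsilon>0$ such that
$$\epsilon\le I(C')/I(C)\le1-\epsilon \tag{1}$$
for every child $C'$ of a node $C$, and such that the same bounds hold for $I(C)/Q$ in generation $1$.

**Lemma.** *There is $\vartheta<1$ such that the sum of $I(C)$ over the non-terminal nodes of generation $j$ is $O(\vartheta^j)$.*

*Proof.* Every non-terminal node has a terminal descendant within $n^2$ generations: go on to the next integral slope, and take $\deg\psi=m$. By (1), the sum in question is multiplied by at most $1-\epsilon^{n^2}$ every $n^2$ generations. ∎

### 4.3. The measure $\mu$

On each maximal terminal node $C$, take the multiple of $dg$ that has total mass $I(C)/Q$. Let $\mu$ be the sum of these measures.

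**Proposition.** *The measure $\mu$ is a probability measure on $S$, and $\mu(C)=I(C)/Q$ for every node. For every $g\in S$,*
$$\int_Sw(g,h)\,d\mu(h)=\sum_{C\ni g}\ell(C)\mu(C)=\frac1Q. \tag{1}$$

*Proof.* The $r$ children of a terminal node have equal volumes, by 3.4, and equal values of $I$. So $\mu(C)=I(C)/Q$ for terminal nodes. The proposition and the lemma of 4.2 extend this to all nodes, and give $\mu(S)=1$.

The first equality in (1) follows from 3.3. The sum telescopes, because $\ell(C)I(C)=V(C)-V(C')$. Along the nodes containing $g$, the value $V(C)$ starts at $1$, and it tends to $0$ by 4.2.(1). ∎

We put $\mu_k=\mu(S_k)$. This vanishes for $k\le n/2$. It is positive for $n/2<k\le n$, since there are initial cells of degree $k$.

For $\mu$-almost every $g$, let $\tau(g)$ be the generation of the first terminal node containing $g$, and let $\omega(g)>0$ be the density of $\mu$ with respect to $dg$. That node has the form $C(D,0)$ with $\lambda\le n(\tau-1)$. By 3.4.(1), it contains every monic polynomial of degree $k$ congruent to $\phi$ modulo $\mathfrak p^{n\tau}$. With the lemma of 4.2, we get
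$$\omega\le q^{n^2\tau},\qquad \int\tau\,d\mu=O(1). \tag{2}$$

### 4.4. Comparison with the index

Recall that $w(C)$ is the total length of $C$ and its ancestors.

**Proposition.** *If $g\in S$ has degree $k$ and lies in the node $C$, then*
$$k^2w(C)+\log_q\mu(C)\le\delta(g)+O(1).$$

*Proof.* Write $C=C(D_t,i)$, where $D_0\supset\dots\supset D_t$ are the successive refinements of an initial cell. We give the invariants of $D_j$ an index $j$. For $j<t$, let $\sigma_j$ be the slope at which $D_{j+1}$ refines $D_j$. Put $\sigma_t=s_{i+1}$, and $d_j=k/k_j$, an integer at most $m_j$. Then
$$k^2w(C)=k^2\sum_j\frac{\sigma_j}{e_jk_j}=\sum_jf_j\sigma_jd_j^2 .$$

Up to a bounded factor, $\mu(C)$ is $\prod_jV_{m_j}(\sigma_j;q^{f_j})$. By 4.1.(1), the quantity $V_m(s;r)\,r^{sm(m+1)/2}$ is bounded, and it equals $1$ for integral $s$. At most $1+\log_2n$ of the $\sigma_j$ are non-integral, because a refinement at such a slope at least doubles the degree. Hence
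$$\log_q\mu(C)\le-\sum_jf_j\sigma_j\frac{d_j(d_j+1)}2+O(1).$$
It remains to show that
$$\delta(g)\ge\sum_jf_j\sigma_j\frac{d_j(d_j-1)}2-k. \tag{1}$$

Let $0\le u<k$. Since $k_j$ divides $k_{j+1}$, there are integers $a_l\ge0$ with $\sum_{l\ge j}a_lk_l=k_j\lfloor u/k_j\rfloor$ for every $j$. Multiply $\prod_l\phi_l^{a_l}$ by a power of $X$ to get a monic polynomial $h_u$ of degree $u$.

A root $x$ of $g$ satisfies $v(\phi_l(x))\ge k_l\sum_{j\le l}\sigma_j/(e_jk_j)$. Therefore
$$v(h_u(x))\ge\sum_j\frac{\sigma_j}{e_j}\Big\lfloor\frac u{k_j}\Big\rfloor .$$
The $h_u(x)$ form an $\mathfrak o$-basis of $\mathfrak o[x]$, so $\delta(g)\ge\sum_u\lfloor v(h_u(x))\rfloor$. Since $\sum_{u<k}\lfloor u/k_j\rfloor=k_jd_j(d_j-1)/2$, this gives (1). ∎

### 4.5. Computing the $\mu_k$

For $d\le m$, write the mass of the polynomials of degree $kd$ in a cell $D$ as
$$Q^{-1}\,ek\,V(D)\,J_{m,d}(r).$$
By construction, $J_{m,d}(r)$ depends only on $m$, $d$ and $r$, and $J_{1,1}(r)=1-r^{-1}$.

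Let $\pi_c(r)$ be the number of monic irreducible polynomials of degree $c$ over $\mathbb F_r$, and let $\pi_c^*(r)$ be the number of those different from $Y$. The sum of $V_m(s;r)$ over the positive fractions of exact denominator $b$ is
$$T_{m,b}(r)=\frac1{b\,(1-r^{-m(m+1)/2})}\sum_{\substack{1\le a\le b\\(a,b)=1}}\ \sum_{i=0}^{b-1}r^{-\sum_{j=1}^m\lfloor(ja+i)/b\rfloor}.$$
Summing over the refinements of a cell gives, for $m\ge2$,
$$J_{m,d}(r)=\sum_{bc\mid d}b^2c\,\pi_c^*(r)\,T_{m,b}(r)\,J_{\lfloor m/(bc)\rfloor,\,d/(bc)}(r^c). \tag{1}$$
Summing over the initial cells gives
$$\mu_k=\frac1Q\sum_{f\mid k}f\,\pi_f(q)\,J_{\lfloor n/f\rfloor,\,k/f}(q^f). \tag{2}$$

In (1), the term $b=c=1$ is $J_{m,d}(r)$ times $(r-1)/(r^{m(m+1)/2}-1)$, a factor less than $1$. The other terms involve smaller values of $m$. So (1) and (2) determine the $\mu_k$ as rational functions of $q$.

**Example.** For $n=3$ and $x=1/q$, formula (1) gives
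$$J_{3,2}(q)=\frac{(1-x)^2(2x+2x^3+x^4+x^5)}{1-x^5}.$$
Then $Q\mu_2=qJ_{3,2}(q)+(q^2-q)(1-x^2)$, which is the value stated in 1.6. For $q=2$, one finds $Q=11$, $\mu_2=68/341$ and $\kappa=125/341$. ∎

## 5. Results on polynomials

Throughout this section we may assume that $N$ is large in terms of $q$ and $n$.

### 5.1. The integration formula

A *configuration* is a tuple $(g_1,\dots,g_M)$ of distinct elements of $S$. We put
$$k_i=\deg g_i,\qquad H=\sum_{i<j}v(\operatorname{Res}(g_i,g_j)).$$
Let $\Omega_N$ be the set of configurations with $\sum k_i=N$, for all $M$. Give it the measure
$$d\mathbf P_N=\frac1{M!}\,q^{-H}\,dg_1\cdots dg_M .$$

The Jacobian of the multiplication map $(g_1,\dots,g_M)\mapsto\prod g_i$ is $\pm\prod_{i<j}\operatorname{Res}(g_i,g_j)$. Polynomials with a repeated factor form a null set, and a product of $M$ distinct primes has $M!$ orderings. By change of variables:

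(1) *multiplication sends $\mathbf P_N$ to the restriction of $dg$ to the $n$-smooth polynomials of degree $N$. In particular, $\rho_N=\mathbf P_N(\Omega_N)$.*

### 5.2. Splitting the energy

Call a node *large* if $N\mu(C)\ge1$, and *small* otherwise. By 4.2.(1), the masses of the nodes containing a given $g$ decrease geometrically. So, uniformly in $g\in S$,
$$\sum_{C\ni g\text{ small}}\ell(C)\mu(C)=O(1/N),\qquad \sum_{C\ni g\text{ large}}\mu(C)^{-1}=O(N). \tag{1}$$
Integrating against $\mu$ gives
$$\sum_{C\text{ small}}\ell(C)\mu(C)^2=O(1/N),\qquad \#\{C\text{ large}\}=O(N). \tag{2}$$

Put $w_N(g)=\sum_{C\ni g\text{ large}}\ell(C)$, which is $O(\log N)$. To a configuration, attach the measure $\nu$ that gives mass $k_i$ to $g_i$, and the two non-negative quantities
$$\mathcal F=\sum_{C\text{ large}}\ell(C)\big(\nu(C)-N\mu(C)\big)^2,\qquad \mathcal R=\sum_{C\text{ small}}\ell(C)\sum_{\substack{i\ne j\\ g_i,g_j\in C}}k_ik_j .$$

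**Lemma 1.** *If $N-n<\sum k_i\le N$, then*
$$2H=\frac{N^2}Q+\mathcal F+\mathcal R-\sum_ik_i^2w_N(g_i)+O(N).$$

*Proof.* By 3.3,
$$2H=\sum_{C\text{ large}}\ell(C)\nu(C)^2-\sum_ik_i^2w_N(g_i)+\mathcal R .$$
Put $U(g)=\sum_{C\ni g\text{ large}}\ell(C)\mu(C)$. The first sum equals
$$\mathcal F+2N\int U\,d\nu-N^2\int U\,d\mu .$$
By (1) and 4.3.(1), $U=1/Q+O(1/N)$ everywhere on $S$. ∎

**Lemma 2.** *For every $g\in S_k$, one has $k^2w_N(g)\le\log_qN+\delta(g)+O(1)$. For $\mu$-almost every $g\in S_k$, one has $k^2w_N(g)\ge\log_qN-O(\tau(g))$.*

*Proof.* For the first inequality, apply 4.4 to the last large node containing $g$. If there is none, $w_N(g)=0$.

For the second, the first terminal node containing $g$ has mass at least $\epsilon^{\tau(g)}$. From there on, the mass is divided by $q^f$ in each generation. So at least $f^{-1}\log_q(N\epsilon^{\tau(g)})$ large terminal nodes contain $g$. Conclude by 3.4.(2). ∎

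**Lemma 3.** *There is $\eta\in(0,1/4]$ such that, for every configuration and every $k\le n$,*
$$\nu(S_k)=\mu_kN+O\big(N^{1-\eta}+N^{1/4}\mathcal F^{1/2}\big).$$
*Consequently $M=\kappa N+O(N^{1-\eta}+N^{1/4}\mathcal F^{1/2})$.*

*Proof.* Let $j$ be the largest integer with $\epsilon^{-j}\le N^{1/2}$. The nodes of generation $j$ have mass at least $N^{-1/2}$. So they are large, and there are at most $N^{1/2}$ of them. Since $\ell\ge n^{-2}$, the Cauchy–Schwarz inequality gives
$$\sum_{C\text{ of generation }j}|\nu(C)-N\mu(C)|\le nN^{1/4}\mathcal F^{1/2}. \tag{3}$$

Let $B$ be the union of the non-terminal nodes of generation $j$. By the lemma of 4.2, $\mu(B)=O(N^{-\eta})$ for some $\eta\in(0,1/4]$. Each terminal node is contained in a single $S_k$. Hence $|\nu(S_k)-N\mu_k|$ is at most the left side of (3) plus $2N\mu(B)$.

Finally, $M=\sum_k\nu(S_k)/k$. ∎

### 5.3. The upper bound

Put
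$$\Lambda_N=q^{-N^2/(2Q)}N^{-\kappa N/2}.$$
We include the weights $\zeta\ge1$ in the next statement, for use in 6.1.

**Proposition.** *For every $T\ge0$,*
$$\int_{\{\mathcal F\ge T\}}\prod_i\zeta(g_i)\,d\mathbf P_N\le q^{O(N)-T/4}\,\Lambda_N .$$

*Proof.* On $\Omega_N$ we have $N/n\le M\le N$, so $M!\ge q^{-O(N)}N^M$. By Lemmas 1 and 2 of 5.2, and since $\mathcal R\ge0$,
$$\frac{q^{-H}}{M!}\le q^{-N^2/(2Q)-\mathcal F/2+O(N)}\,N^{-M/2}\prod_iq^{\delta(g_i)/2}.$$
By Lemma 3 of 5.2 and the inequality between arithmetic and geometric means,
$$\tfrac12\,|M-\kappa N|\log_qN\le\tfrac14\mathcal F+O(N).$$
Therefore
$$\frac{q^{-H}}{M!}\le q^{O(N)-\mathcal F/4}\,\Lambda_N\prod_iq^{\delta(g_i)/2}.$$
Multiply by $\prod\zeta(g_i)$, integrate using 2.3.(2), and sum over $M\le N$. ∎

### 5.4. The lower bound

**Proposition.** *One has $\rho_N\ge q^{-O(N)}\Lambda_N$.*

*Proof.* We place the particles so that they follow $\mu$ as closely as possible.

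*A parametrization.* Divide $[0,N)$ into half-open intervals $L(C)$ of length $N\mu(C)$, one for each node of generation $1$. Subdivide these according to the children, and continue. Almost every $t\in[0,N)$ then determines a chain of nodes that is eventually terminal. By 3.4.(1), this chain shrinks to a single point $\Phi(t)\in S$. Up to null sets, $\Phi^{-1}(C)=L(C)$. So $\Phi$ sends Lebesgue measure to $N\mu$.

*Choice of the degrees.* Put $u_1=0$. As long as $u_i\le N-n$, choose $k_i\le n$ such that
$$P_i=\{t\in[u_i,u_i+1):\ \deg\Phi(t)=k_i\}$$
has measure at least $1/n$, and put $u_{i+1}=u_i+k_i$. This produces disjoint sets $P_1,\dots,P_M$. The total degree $N'=\sum k_i$ satisfies $N-n<N'\le N$.

Choose $t_i\in P_i$ uniformly and independently, and put $g_i=\Phi(t_i)$. The $g_i$ are almost surely distinct. We write $\mathbb E$ for the expectation.

*The energy.* For every $t\in[0,N]$, the sum $\sum_{t_i<t}k_i$ differs from $t$ by at most $n$. Hence $|\nu(C)-N\mu(C)|\le2n$ for every node. By 5.2.(2), $\mathcal F=O(N)$. Lemma 3 of 5.2 then gives
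$$M=\kappa N+O(N^{1-\eta}). \tag{1}$$

The sum of the laws of the $g_i$ is at most $nN\mu$. By 4.3.(2), independence and 5.2.(2),
$$\mathbb E\sum_i\tau(g_i)=O(N),\qquad \mathbb E\,\mathcal R\le n^4N^2\sum_{C\text{ small}}\ell(C)\mu(C)^2=O(N).$$
Lemmas 1 and 2 of 5.2, together with 4.3.(2), now give
$$\mathbb E\Big(H+\sum_i\log_q\omega(g_i)\Big)\le\frac{N^2}{2Q}-\frac M2\log_qN+O(N). \tag{2}$$

*The volume.* In $\mathbf P_{N'}(\Omega_{N'})$, keep only the configurations of $M$ particles lying in terminal nodes. There $dg=\omega^{-1}d\mu$. Pull back by $\Phi$, and keep only the $M!$ disjoint sets obtained from $P_1\times\dots\times P_M$ by permuting the coordinates. This gives
$$\rho_{N'}\ge(nN)^{-M}\ \mathbb E\Big(q^{-H}\prod_i\omega(g_i)^{-1}\Big).$$
By Jensen's inequality, (2) and (1),
$$\rho_{N'}\ge q^{-N^2/(2Q)-O(N)}N^{-M/2}\ge q^{-O(N)}\Lambda_N .$$

*From $N'$ to $N$.* Let $x\in\overline F$, and let $a_0\in\mathfrak o$ be nearest to $x$. Then $v(a-x)\le v(a-a_0)$ for $a\in\mathfrak o$, so $\int_{\mathfrak o}v(a-x)\,da\le1$. By Jensen's inequality, $\int_{\mathfrak o}|g(a)|\,da\ge q^{-d}$ for every monic $g\in\mathfrak o[X]$ of degree $d$. Appending a linear factor to a configuration therefore gives
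$$\rho_{d+1}\ge\frac{q^{-d}}{d+1}\,\rho_d .$$
Apply this $N-N'<n$ times. ∎

### 5.5. Proof of 1.6.(1) and 1.6.(2)

The proposition of 5.3 with $T=0$ and that of 5.4 give $\rho_N=q^{O(N)}\Lambda_N$. This is 1.6.(1).

They also give
$$\frac{\mathbf P_N(\mathcal F\ge T)}{\rho_N}\le q^{O(N)-T/4}.$$
This is at most $q^{-N}$ when $T$ is a large enough constant multiple of $N$. On the complementary event, Lemma 3 of 5.2 gives $\nu(S_k)=\mu_kN+O(N^{1-\eta})$. The number of factors of degree $k$ is $\nu(S_k)/k$, so 1.6.(2) follows from 5.1.(1). ∎

## 6. Results on matrices and on heights

### 6.1. The variant for matrices

**Proposition.** *The law of the characteristic polynomial of a random element of $M(N,\mathfrak o)$, restricted to the $n$-smooth polynomials, is the image of $c_N\prod_i\zeta(g_i)\,d\mathbf P_N$ under multiplication.*

*Proof.* Fix $(k_1,\dots,k_M)$ of sum $N$. The pairs consisting of a flag of this type and a matrix stabilizing it form a vector bundle over the flag scheme, smooth over $\mathfrak o$. Give its $\mathfrak o$-points their canonical measure. The $\mathfrak o$-points of the flag scheme have volume $c_N/\prod c_{k_i}$, and $GL(N,\mathfrak o)$ permutes them transitively.

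Forgetting the flag is an equivariant map to $M(N,\mathfrak o)$. Over the standard flag, let $A$ be block upper triangular, and let $g_1,\dots,g_M$ be the characteristic polynomials of its diagonal blocks. The Jacobian at $A$ is the determinant of $\operatorname{ad}A$ on the quotient of $M(N,F)$ by the block upper triangular matrices. It equals $\pm\prod_{i<j}\operatorname{Res}(g_i,g_j)$.

The diagonal blocks are independent and Haar distributed. By 2.3, $g_i$ has law $c_{k_i}\zeta(g_i)\,dg_i$.

Almost every matrix has a squarefree characteristic polynomial. If it is a product of $M$ primes, each of the $M!$ orderings of these primes corresponds to exactly one stable flag. Now change variables, and sum over $M$ and the $(k_i)$. ∎

We have $\zeta\ge1$, and $c_N$ is bounded above and below by positive constants. So 5.3 and 5.4 give $\rho_N^{\rm mat}=q^{O(N)}\Lambda_N$, and the argument of 5.5 applies unchanged. This proves 1.6.(3).

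### 6.2. Proof of 1.9.(1)

Let $P\in\mathbb Z[X]$ be the primitive minimal polynomial of $\alpha$. Fix $p\in\Sigma$, and take $F=\mathbb Q_p$ and $n=n_p$.

Suppose first that $\alpha$ is an algebraic integer. The prime factors of $P$ over $\mathbb Z_p$ form a configuration in $\Omega_N$. The discriminant of a product is the product of the discriminants and of the squares of the pairwise resultants. So Lemma 1 of 5.2 and the bound $w_N=O(\log N)$ give
$$v(\operatorname{disc}P)\ge2H\ge\frac{N^2}Q-O(N\log N). \tag{1}$$

In general, each irreducible factor of $P$ over $\mathbb Z_p$ is, up to a unit, either an element of $S$ or the reciprocal of an element of $S$ lying in the initial cell $\{v(x)>0\}$. Add to generation $1$ a second copy of the corresponding node, with all its descendants, to hold these reciprocals.

Passing to reciprocals preserves resultants up to sign, and two factors of different kinds have unit resultant. So the proposition of 3.3 holds on the enlarged tree. The total flow becomes
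$$Q^*=Q+J_n(p)=\sum_{d=1}^n(p^d-p^{-d}).$$
After decreasing $\epsilon$ if necessary, 4.2.(1) and 4.3.(1) hold with $Q^*$ in place of $Q$. These are the only facts used in Lemma 1 of 5.2 and in the bound on $w_N$. Hence (1) holds with $Q^*$ in place of $Q$.

Finally, Mahler's inequality [Ma] states that
$$\log|\operatorname{disc}P|\le N\log N+2N(N-1)\,\mathrm h(\alpha),$$
for the usual absolute value. The left side is at least $\sum_{p\in\Sigma}v_p(\operatorname{disc}P)\log p$. Inserting the lower bounds and dividing by $2N^2$ gives 1.9.(1). ∎

## References

[BCFG] M. Bhargava, J. Cremona, T. Fisher, S. Gajović, *The density of polynomials of degree $n$ over $\mathbb Z_p$ having exactly $r$ roots in $\mathbb Q_p$*, arXiv:2101.09590.

[BZ] E. Bombieri, U. Zannier, *A note on heights in certain infinite extensions of $\mathbb Q$*, Rend. Lincei Mat. Appl. 12 (2001), 5–14.

[BGMR] J. Buhler, D. Goldstein, D. Moews, J. Rosenberg, *The probability that a random monic $p$-adic polynomial splits*, Experiment. Math. 15 (2006), 21–32.

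[C] X. Caruso, *Where are the zeroes of a random $p$-adic polynomial?*, Forum Math. Sigma 10 (2022).

[DK] A. B. Dixit, S. Kala, *A $p$-adic criterion for Lehmer's conjecture*, arXiv:2507.20141.

[Ed] A. Edelman, *The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law*, J. Multivariate Anal. 60 (1997), 203–232.

[EJ] S. Evrard, K. Johnson, *The ring of integer valued polynomials on $2\times2$ matrices and its integral closure*, J. Algebra 441 (2015), 660–677.

[F] P. Fili, *On the heights of totally $p$-adic numbers*, arXiv:1210.7888.

[FP] P. Fili, C. Petsche, *Energy integrals over local fields and global height bounds*, Int. Math. Res. Not. (2015), 1278–1294.

[GN] J. Guàrdia, E. Nart, *Genetics of polynomials over local fields*, Contemp. Math. 637 (2015), 207–241.

[L] B. Lemaire, *Intégrales orbitales sur $GL(N,\mathbb F_q((t)))$*, arXiv preprint, 2016.

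[M] S. MacLane, *A construction for absolute values in polynomial rings*, Trans. Amer. Math. Soc. 40 (1936), 363–395.

[Ma] K. Mahler, *An inequality for the discriminant of a polynomial*, Michigan Math. J. 11 (1964), 257–262.

[O] K. Okutsu, *Construction of integral basis I, II*, Proc. Japan Acad. Ser. A 58 (1982).

[SS] E. Sandier, S. Serfaty, *2D Coulomb gases and the renormalized energy*, Ann. Probab. 43 (2015), 2026–2083.

[Seg] D. Segal, *Ideals of finite index in a polynomial ring*, Quart. J. Math. Oxford 48 (1997), 83–92.

[Ser] J.-P. Serre, *Une « formule de masse » pour les extensions totalement ramifiées de degré donné d'un corps local*, C. R. Acad. Sci. Paris Sér. A 286 (1978), 1031–1036.

[Sh] J. Shen, *Eigenvalue distribution of $p$-adic random matrices among algebraic extensions, with an analogue for $p$-adic random polynomials*, arXiv:2605.20444.

[SVP] J. Shen, R. Van Peski, *Eigenvalues of $p$-adic random matrices*, arXiv:2601.06283.

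[Y] Z. Yun, *Orbital integrals and Dedekind zeta functions*, in *The legacy of Srinivasa Ramanujan*, Ramanujan Math. Soc. Lect. Notes Ser. 20 (2013), 399–420.
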